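\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[left=2.2cm, top=2.45cm, bottom=2.45cm, right=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor_{+}}
\newcommand{\todistr}{\overset{d}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Random simplices and the counting of poles]{Limit theorems for random simplices by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

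\begin{abstract}
Consider the simplex spanned by $r+1\le n+1$ independent Gaussian, Beta or spherical random points in $\R^n$. A short proof is given of the theorem of Grote, Kabluchko and Th\"ale on Berry--Esseen bounds and moderate deviations for its log-volume. It rests on the fact that the moment function of the volume has at least as many poles as zeros in every interval $[-s,0]$. This yields an exact formula for the cumulant generating function, from which both limit theorems follow in a few lines, for all three models and all sequences $r=r(n)$ at once. The cumulant bounds and the normal and log-normal limit laws for the volume are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

Random simplices are among the few objects of stochastic geometry whose volume has explicitly known moments. For several rotation invariant distributions on $\R^n$, Miles \cite{Miles} expressed these moments through Gamma functions. Ruben \cite{Ruben} and Mathai \cite{Mathai} showed that the volume of a random $r$-dimensional simplex in the ball is asymptotically normal if $r$ is fixed and $n\to\infty$. Grote, Kabluchko and Th\"ale \cite{GKT} allowed $r$ to grow with $n$, in the three regimes $r=o(n)$, $r\sim\alpha n$ with $\alpha\in(0,1)$, and $n-r=o(n)$. Their main theorem \cite[Theorem 3.5]{GKT} provides a Berry--Esseen bound and a moderate deviation principle for the log-volume. It implies that the volume has normal fluctuations in the first regime and log-normal ones in the second.

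The proof in \cite{GKT} estimates sums of polygamma functions of every order, separately for the different regimes and models, and then invokes the general theorems of the method of cumulants \cite{SS,DE}. Eichelsbacher and Knichel \cite{EK}, building on \cite{DHR}, approach these volumes through asymptotic expansions of products of Gamma functions and the theory of mod-$\phi$ convergence. If one vertex is pinned at the origin, Gram--Schmidt orthogonalization splits the volume into independent factors. Heiny, Johnston and Prochno \cite{HJP} combined this with Fourier analysis to obtain fast Berry--Esseen bounds, and Zhao \cite{Zhao} obtained sharp bounds for the corresponding product of Beta variables. For a Beta simplex with all vertices random, the moments contain a further quotient of Gamma functions with three different scales, which is absent from these two works.

The aim of this note is to prove the theorem of \cite{GKT} by replacing estimates with a sign. The moment function of the volume has at least as many poles as zeros in every interval $[-s,0]$, and the reason is simply that
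\[
\lfloor (r+1)u\rfloor\ \ge\ \lfloor u\rfloor+\lfloor ru\rfloor .
\]
It follows that the centred log-volume, of variance $\sigma^2$, has cumulant generating function
\[
\frac{\sigma^2z^2}{2}\,\E\Big[\frac1{1+zT}\Big]\qquad\text{for a random variable }\ 0<T\le\frac{2}{n-r+1}.
\]
This is visibly close to $\sigma^2z^2/2$. Imaginary $z$ give the Berry--Esseen bound and real $z$ give moderate deviations. The variance is the only quantity left to compute, and neither the method of cumulants nor mod-$\phi$ convergence is needed. The separate results of \cite[Sections 4 and 5]{GKT} on mod-$\phi$ convergence and large deviations are not treated here.

The ingredients have a history. Janson \cite{Janson} studies distributions with moments of Gamma type through their zeros and poles. Integral representations with positive densities for logarithms of Gamma quotients appear in \cite{KP,BKP,AP}. The comparison of integer parts is the classical test for the integrality of quotients of factorials, see Landau \cite{Landau}. What is added here is the observation that Miles' formula passes such a test, and that this suffices for the limit theorems.

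The text is arranged as follows. Section \ref{sec:models} introduces the models and establishes the representation above. Miles' formula is quoted without proof in \cite{GKT}; we include a derivation only to be self-contained. Section \ref{sec:limits} treats first the cumulants, then the log-volume, and finally the volume itself.

\section{Models, moments and a probabilistic representation}\label{sec:models}

\subsection{The three models}
Let $n\ge2$ and $1\le r\le n$. The points $X_1,\ldots,X_{r+1}\in\R^n$ are independent and share one of the following laws.
\begin{itemize}
\item[(a)] \emph{Gaussian model}: the standard normal distribution.
\item[(b)] \emph{Beta model} with fixed parameter $\nu>0$: the density proportional to $(1-|x|^2)^{(\nu-2)/2}$ on the unit ball.
\item[(c)] \emph{Spherical model}: the uniform distribution on the unit sphere. Here we put $\nu=0$.
\end{itemize}
We write $\cV_{n,r}$ for the $r$-dimensional volume of their convex hull and set
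\[
\cL_{n,r}=\log(r!\,\cV_{n,r}),\qquad \sigma^2=\Var\cL_{n,r}>0,\qquad M(z)=\E\, e^{z\cL_{n,r}}.
\]
The following abbreviations are used throughout:
\[
d=n-r+1,\qquad b=\frac{n+\nu}2\ge1,\qquad A=(r+1)(b-1)+1 .
\]

\subsection{Moments for the volumes}
The symbol $\propto$ denotes equality up to a positive factor that does not depend on the orders of the moments.

\begin{proposition}[Miles' formula]\label{prop:miles}
Let $z>0$. In the Gaussian model,
\begin{equation}\label{eq:MG}
M(z)\propto\big(2^r(r+1)\big)^{z/2}\prod_{j=d}^n\Gamma\Big(\frac{j+z}2\Big),
\end{equation}
and in the Beta and the spherical model,
\begin{equation}\label{eq:MB}
M(z)\propto\Bigg(\prod_{j=d}^n\frac{\Gamma\big(\frac{j+z}2\big)}{\Gamma\big(b+\frac z2\big)}\Bigg)
\frac{\Gamma\big(A+\frac{(r+1)z}2\big)}{\Gamma\big(b+\frac z2\big)\,\Gamma\big(A+\frac{rz}2\big)} .
\end{equation}
\end{proposition}

\begin{proof}
The argument is classical, see \cite{Miles,RM,KTT}. By Gram--Schmidt, the squared volume of the parallelotope spanned by $r$ independent standard Gaussian vectors in $\R^n$ is a product of independent variables $\chi^2_d,\ldots,\chi^2_n$. In the Gaussian model, the matrix with columns $X_i-X_{r+1}$, $i\le r$, has independent rows whose covariance matrix $(1+\delta_{ik})_{i,k\le r}$ has determinant $r+1$. Hence $(r!\,\cV_{n,r})^2$ is distributed as $(r+1)\chi^2_d\cdots\chi^2_n$, which is \eqref{eq:MG}.

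Beta and Gaussian points in $\R^m$ differ only in their lengths, which are independent of their directions. The squared length of a Beta point is $\mathrm{Beta}(\frac m2,\frac\nu2)$ distributed. Exchanging the moments of the lengths, we see that the parallelotope spanned by $m$ Beta points in $\R^m$ has a volume $\nabla$ with
\begin{equation}\label{eq:par}
\E\,\nabla^y\propto\Gamma\Big(\frac{m+\nu+y}2\Big)^{-m}\prod_{j=1}^m\Gamma\Big(\frac{j+y}2\Big),\qquad y>-1.
\end{equation}

Now take $r+1$ Beta points in $\R^m$, $m>r$. Let $\Delta$ be $r!$ times the volume of their simplex and $D$ the distance of its affine hull from the origin. The affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW} says that, up to a constant, an integral over $(\R^m)^{r+1}$ is obtained by integrating with weight $\Delta^{m-r}$ over $(L+h)^{r+1}$, then over $h\in L^\perp$, and then over the $r$-dimensional linear subspaces $L$. We rescale the section of the unit ball with $L+h$, which has radius $\sqrt{1-|h|^2}$, to the unit ball $B^r$. Put $q=m-r+z$ and
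\[
g(q)=1+\frac{rq+(r+1)(r+\nu-2)}2,\qquad
I(q)=\int_{(B^r)^{r+1}}\Delta^q\prod_{i=1}^{r+1}(1-|x_i|^2)^{\frac{\nu-2}2}\,\dd x .
\]
Then, for $q>0$ and $y>r-m$,
\[
\E[\Delta^zD^y]\propto I(q)\int_{B^{m-r}}|h|^y(1-|h|^2)^{g(q)-1}\,\dd h
\propto I(q)\,\frac{\Gamma(g(q))\,\Gamma\big(\frac{m-r+y}2\big)}{\Gamma\big(g(q)+\frac{m-r+y}2\big)}.
\]
For $m=r+1$ we have $\Delta D=\nabla$, so the choice $y=z=q-1$ and \eqref{eq:par} give
\[
I(q)\,\Gamma(g(q))\propto\Gamma\Big(g(q)+\frac q2\Big)\,\Gamma\Big(\frac{r+\nu+q}2\Big)^{-r-1}\prod_{j=1}^r\Gamma\Big(\frac{j+q}2\Big),\qquad q>0.
\]
The choice $m=n$, $y=0$, $q=n-r+z$ gives $M(z)\propto I(q)\Gamma(g(q))/\Gamma(g(q)+\frac{n-r}2)$, which is trivially true for $r=n$ as well. Since $g(q)+\frac{n-r}2=A+\frac{rz}2$, formula \eqref{eq:MB} follows. As $\nu\downarrow0$, the Beta law converges weakly to the spherical one, and $\Delta^z$ is bounded and continuous. This settles the case $\nu=0$.
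\end{proof}

\subsection{A representation for the cumulant generating function}
All our limit theorems are consequences of the next result.

\begin{theorem}[Representation for the log-volume]\label{thm:rep}
In each of the three models there is a random variable $T$ with values in $(0,2/d]$ such that
\begin{equation}\label{eq:rep}
\E\,e^{z(\cL_{n,r}-\E\cL_{n,r})}=\exp\bigg(\frac{\sigma^2z^2}2\,\E\Big[\frac1{1+zT}\Big]\bigg),\qquad \Re z>-\frac d2 .
\end{equation}
\end{theorem}

\begin{proof}
A factor $\Gamma(a+\lambda z)$ with $a,\lambda>0$ has its poles at $-(a+l)/\lambda$, $l=0,1,\ldots$. Exactly $\fl{\lambda s-a+1}$ of them lie in $[-s,0]$, where $\fl{x}=\max\{\lfloor x\rfloor,0\}$. Every factor in \eqref{eq:MG} and \eqref{eq:MB} has $a/\lambda\ge d/2$, because $j\ge d$, $2b\ge d$ and
\[
\frac{2A}{r}\ge\frac{2A}{r+1}\ge n-\frac{2r}{r+1}\ge n-\frac{r+1}2\ge\frac d2 .
\]
So the right-hand sides of \eqref{eq:MG} and \eqref{eq:MB} are analytic and free of zeros for $\Re z>-d/2$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Widder}. Therefore $M$ is finite, and given by the same formulas, on this half-plane.

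The series $(\log\Gamma)''(x)=\sum_{l\ge0}(x+l)^{-2}$ and Fubini's theorem show that
\[
\frac{\dd^2}{\dd z^2}\log\Gamma(a+\lambda z)=\sum_{l\ge0}\Big(z+\frac{a+l}\lambda\Big)^{-2}
=\int_{d/2}^\infty\frac{2\fl{\lambda s-a+1}}{(s+z)^3}\,\dd s .
\]
Adding up the factors with their signs, we obtain
\begin{equation}\label{eq:K2}
(\log M)''(z)=\int_{d/2}^\infty\frac{2N(s)}{(s+z)^3}\,\dd s,
\end{equation}
where $N(s)$ is the number of poles minus the number of zeros of \eqref{eq:MG} or \eqref{eq:MB} in $[-s,0]$, counted with multiplicity.

We claim that $N\ge0$. In the Gaussian model there are no zeros. In the other two models, with $u=\frac s2-b+1$,
\begin{equation}\label{eq:N}
N(s)=\sum_{j=d}^n\Big(\fl{u+b-\tfrac j2}-\fl{u}\Big)+\Big(\fl{(r+1)u}-\fl{u}-\fl{ru-(b-1)}\Big).
\end{equation}
Each term of the sum is non-negative since $b\ge j/2$. As $b\ge1$, the last bracket vanishes for $u\le0$ and is at least $\lfloor(r+1)u\rfloor-\lfloor u\rfloor-\lfloor ru\rfloor\ge0$ for $u>0$. This proves the claim.

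At $z=0$, formula \eqref{eq:K2} now says that $2N(s)/(\sigma^2s^3)$ is a probability density on $[d/2,\infty)$. Let $1/T$ have this density. Then \eqref{eq:K2} becomes $(\log M)''(z)=\sigma^2\,\E[(1+zT)^{-3}]$. Since $(1+zT)^{-3}$ is the second derivative of $z^2/(2(1+zT))$, two integrations from $0$ give \eqref{eq:rep}.
\end{proof}

\section{Cumulants, normal approximation and moderate deviations}\label{sec:limits}

From now on $r=r(n)$ is an arbitrary sequence with $1\le r\le n$, and all limits refer to $n\to\infty$.

\subsection{Cumulants and variance of the log-volume}
Let $c^m$ be the $m$th cumulant of $\cL_{n,r}$, and put
\[
v=\frac12\sum_{j=d}^n\frac1j\quad\text{(Gaussian model)},\qquad
v=\frac12\sum_{j=d}^n\frac1j-\frac{r^2}{2n(r+1)}\quad\text{(Beta and spherical model)}.
\]
The harmonic sum is asymptotic to $r/n$ if $r=o(n)$, tends to $\log\frac1{1-\alpha}$ if $r\sim\alpha n$, and always equals $\log\frac nd+O(1)$. From $\frac1j\ge\frac1n+\frac{n-j}{n^2}$ we get, in every model,
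\begin{equation}\label{eq:vlow}
v\ \ge\ \frac{r(r-1)}{4n^2}+\frac r{2n(r+1)}\ \ge\ \frac{r^2-r+n}{4n^2}\ \ge\ \frac{\max\{n,r^2\}}{4n^2}.
\end{equation}

\begin{theorem}[Cumulants and variance]\label{thm:cum}
In each of the three models, $\sigma^2\sim v$ and $d\sigma\to\infty$. Moreover,
\begin{equation}\label{eq:cum}
|c^m|=\frac{m!}2\,\sigma^2\,\E[T^{m-2}]\le\frac{m!}2\,\sigma^2\Big(\frac2d\Big)^{m-2},\qquad m\ge3.
\end{equation}
\end{theorem}

\begin{proof}
For \eqref{eq:cum}, expand $1/(1+zT)$ in \eqref{eq:rep} as a geometric series.

Write $\psi=(\log\Gamma)'$. Comparing the series for $\psi'$ with an integral gives $0\le\psi'(x)-1/x\le1/x^2$ for $x>0$. In the Beta and the spherical model,
\[
\sigma^2=\frac14\sum_{j=d}^n\psi'\Big(\frac j2\Big)-\frac{r+1}4\,\psi'(b)+\frac{2r+1}4\,\psi'(A),
\]
and in the Gaussian model only the sum is present. Both $b$ and $A/(r+1)$ equal $\frac n2+O(1)$, and $\sum_{j=d}^nj^{-2}\le\sum_{j=d}^n\frac2{j(j+1)}\le\frac{2r}{nd}$. Therefore
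\[
\sigma^2=v+O\Big(\frac r{nd}\Big).
\]
If $d\ge n^{2/3}$, then \eqref{eq:vlow} and $\max\{n,r^2\}\ge r\sqrt n$ give $\frac r{nd}\le4n^{-1/6}v$ and $d^2v\ge\frac14n^{1/3}$. If $d<n^{2/3}$, then $v\ge\frac16\log n-O(1)$, while $\frac r{nd}\le1$. In either case the error is $o(v)$ and $d^2v\to\infty$.
\end{proof}

\subsection{Berry--Esseen bounds and moderate deviations}
Let $W_n=(\cL_{n,r}-\E\cL_{n,r})/\sigma$, and let $\Phi$ be the standard normal distribution function. We say that $W_n$ satisfies the moderate deviation principle (MDP) on the scale $a_n$ if, for all Borel sets $B\subseteq\R$,
\[
-\inf_{x\in\operatorname{int}B}\frac{x^2}2\le\liminf_{n\to\infty}\frac{\log\P(W_n/a_n\in B)}{a_n^2}
\le\limsup_{n\to\infty}\frac{\log\P(W_n/a_n\in B)}{a_n^2}\le-\inf_{x\in\operatorname{cl}B}\frac{x^2}2 .
\]
We use two textbook facts. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the MDP holds if $a_n\to\infty$ and $a_n^{-2}\log\E\,e^{ta_nW_n}\to t^2/2$ for every $t\in\R$. Esseen's smoothing inequality \cite[Section XVI.3]{Feller} states that, for a centred random variable $W$ and every $U>0$,
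\begin{equation}\label{eq:esseen}
\sup_{x\in\R}|\P(W\le x)-\Phi(x)|\le\frac1\pi\int_{-U}^U\frac{|\E\,e^{\ii tW}-e^{-t^2/2}|}{|t|}\,\dd t+\frac{24}{\pi\sqrt{2\pi}\,U}.
\end{equation}

Part (c) of the following theorem is \cite[Theorem 3.5]{GKT}.

\begin{theorem}[Berry--Esseen bound and MDP]\label{thm:main}
Consider any of the three models and put $\delta_n=2/(d\sigma)$.
\begin{itemize}
\item[(a)] We have $\sup_{x\in\R}|\P(W_n\le x)-\Phi(x)|\le8\delta_n$, and $\delta_n\to0$.
\item[(b)] The MDP holds on every scale $a_n\to\infty$ with $a_n\delta_n\to0$.
\item[(c)] Let $\alpha\in(0,1)$ and define $\eps_n$ by the table
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c|c}
 & r=o(n) & r\sim\alpha n & n-r=o(n)\\ \hline
\text{Gaussian} & (rn)^{-1/2} & (rn)^{-1/2} & \big(\log\frac n{n-r+1}\big)^{-1/2}\\
\text{Beta, spherical} & n^{-1/2} & n^{-1} & \big(\log\frac n{n-r+1}\big)^{-1/2}
\end{array}
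\]
Then $\sup_{x\in\R}|\P(W_n\le x)-\Phi(x)|=O(\eps_n)$, and the MDP holds on every scale $a_n\to\infty$ with $a_n\eps_n\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Theorem \ref{thm:cum} gives $\delta_n\to0$. Put $\tau=\E[T]/\sigma\le\delta_n$. For real $x$ we have $|1-(1+\ii x)^{-1}|\le|x|$. Thus \eqref{eq:rep} with $z=\ii t/\sigma$ reads
\[
\E\,e^{\ii tW_n}=e^{-t^2/2+R(t)},\qquad |R(t)|\le\frac\tau2\,|t|^3 .
\]
For $|t|\le U:=1/(2\tau)$ we have $|R(t)|\le t^2/4$, and $|e^R-1|\le|R|e^{|R|}$ yields
\[
|\E\,e^{\ii tW_n}-e^{-t^2/2}|\le\frac\tau2\,|t|^3e^{-t^2/4}.
\]
Hence the right-hand side of \eqref{eq:esseen} is at most $\big(\frac2{\sqrt\pi}+\frac{48}{\pi\sqrt{2\pi}}\big)\tau\le8\tau$.

(b) Fix $t\in\R$ and let $z=ta_n/\sigma$. Then $|zT|\le2|z|/d=|t|a_n\delta_n\to0$. So \eqref{eq:rep} applies for large $n$, and
\[
\frac1{a_n^2}\log\E\,e^{ta_nW_n}=\frac{t^2}2\,\E\Big[\frac1{1+zT}\Big]\longrightarrow\frac{t^2}2 .
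\]

(c) It suffices to check that $\delta_n\sim2/(d\sqrt v)$ is $O(\eps_n)$. In the first two regimes $d$ is of order $n$. In the Gaussian model $v\ge\frac r{2n}$, whence $\delta_n=O((rn)^{-1/2})$. In the other models \eqref{eq:vlow} gives $\delta_n=O(1/\max\{\sqrt n,r\})$. In the third regime $d\ge1$ and $v\sim\frac12\log\frac nd$.
\end{proof}

\begin{remark}
In \cite{GKT} the sequence $a_n$ is called the speed. The principle for $W_n/\sqrt{a_n}$, whose speed is literally $a_n$, is also covered, because $\sqrt{a_n}$ is an admissible scale whenever $a_n$ is.
\end{remark}

\begin{remark}\label{rem:rest}
The remaining assertions of the cumulant theorem \cite[Theorem 3.1]{GKT} were not needed above, but they are quickly recovered. Let $m\ge3$.
\begin{itemize}
\item[(i)] For $r<n$, replacing the harmonic sum in $v$ by $\log\frac n{n-r}$ costs $O(\frac r{nd})=o(v)$. In the Beta and the spherical model with $r=o(\sqrt n)$ we have $v=\frac r{2n(r+1)}+O(\frac{r^2}{n^2})\sim\frac r{2n(r+1)}$.
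\item[(ii)] In the Gaussian model, \eqref{eq:MG} and $\psi(j/2)=\log j+O(1)$ give $\E\cL_{n,r}=\frac12\sum_{j=d}^n\log j+O(r)$. This is asymptotic to $\frac r2\log n$, because $(n/e)^r\le\prod_{j=d}^nj\le n^r$.
\item[(iii)] In the first two regimes $\sigma^2=O(r/n)$ and $d$ is of order $n$. So \eqref{eq:cum} gives $|c^m|\le C^m(m-1)!\,rn^{1-m}$ with $C$ independent of $m$ and $n$.
\item[(iv)] An integer $k\ge1$ has at most $k$ representations $j+2l$ with $j\ge1$, $l\ge0$. For every $r$, the Gaussian model therefore has $N(s)\le s^2$ and
\[
|c^m|=(m-1)!\sum_{j=d}^n\sum_{l\ge0}(j+2l)^{-m}\le(m-1)!\sum_{k\ge1}k^{-2}\le2(m-1)!.
\]
In the other models the last bracket in \eqref{eq:N} is at most $u+b=\frac s2+1$. Thus $N(s)\le6s^2$ for $s\ge\frac12$ in every model, and
\[
|c^m|=m!\int_{d/2}^\infty\frac{N(s)}{s^{m+1}}\,\dd s\le6\,m!\,\Big(\frac2d\Big)^{m-2}\le2\cdot4^m\,m!.
\]
\end{itemize}
\end{remark}

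\begin{remark}
The proof gives more than the table. In the Beta and the spherical model with $r=o(n)$, the rate is $1/\max\{\sqrt n,r\}$. Here it matters that \eqref{eq:rep} keeps the cancellation between the numerator and the denominator of \eqref{eq:MB}. The bound in (iii), of the type used in the arXiv version of \cite{GKT}, only gives $|c^3|/\sigma^3=O(1)$ when $r$ is of order $\sqrt n$.

Furthermore, $\tau=|c^3|/(3\sigma^3)\le24/(d\sigma^3)$ by \eqref{eq:cum} and (iv). For $n-r=o(n)$ the Berry--Esseen rate is therefore $d^{-1}(\log\frac nd)^{-3/2}$ in all three models. For pinned spherical simplices this rate is due to \cite[Theorem A]{HJP}; see also \cite{Zhao} for the role of the third cumulant.
\end{remark}

\subsection{Normal and log-normal limits for the volume}
We finish by passing from the log-volume to the volume, as in \cite[Theorem 3.8]{GKT}. Let $Z$ be a standard normal random variable and $\mu=\E\log\cV_{n,r}$.

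\begin{theorem}[Limit laws for the volume]
Consider any of the three models.
\begin{itemize}
\item[(a)] If $r=o(n)$, then $(\cV_{n,r}-e^\mu)/(\sigma e^\mu)\todistr Z$.
\item[(b)] If $r\sim\alpha n$ with $\alpha\in(0,1)$, then $\cV_{n,r}/e^\mu\todistr e^{s_\alpha Z}$. Here $s_\alpha^2=\frac12\log\frac1{1-\alpha}$ in the Gaussian model and $s_\alpha^2=\frac12\log\frac1{1-\alpha}-\frac\alpha2$ in the Beta and the spherical model.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\cV_{n,r}/e^\mu=e^{\sigma W_n}$, and $W_n\todistr Z$ by Theorem \ref{thm:main}(a). In case (a), $\sigma^2\sim v\le\frac r{2d}\to0$, so that $(e^{\sigma W_n}-1)/\sigma-W_n\to0$ in probability. In case (b), $\sigma^2\sim v\to s_\alpha^2$. Both claims follow from Slutsky's lemma.
\end{proof}

\end{document}
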